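\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,dsfont,mathrsfs,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\colon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lev}{\overleftarrow{\operatorname{ev}}}
\newcommand{\rev}{\overrightarrow{\operatorname{ev}}}
\newcommand{\lcoev}{\overleftarrow{\operatorname{coev}}}
\newcommand{\rcoev}{\overrightarrow{\operatorname{coev}}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\chr}{\mathsf{c}}
\newcommand{\Sk}{\mathscr{S}}
\newcommand{\Sp}{\mathbb{S}}
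\newcommand{\cob}{\mathbf{Cob}}
\newcommand{\man}{\mathbf{Man}}
\newcommand{\nc}{\mathsf{nc}}
\newcommand{\Vect}{\mathrm{Vect}_\kk}

\begin{document}

\title{A short construction of the non-compact (2+1)-TQFTs of spherical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino, Geer, Patureau-Mirand, and Virelizier proved that the admissible skein
modules of a chromatic category form a finite dimensional non-compact (2+1)-TQFT,
decided when it extends to all cobordisms, and showed that spherical tensor categories
are chromatic. We give shorter proofs of these results, in the same generality, by means
of two observations. First, the 1-handle map is well defined because one 2-handle
cancels either of two parallel 1-handles. Second, a chromatic map only has to be
constructed on simple objects, where it is a section composed with a retraction. No
handle slide computation, Hopf monad, or categorical integral is needed.
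\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of Atiyah \cite{At}, a (2+1)-TQFT is understood to be a symmetric monoidal
functor from the category $\cob$ of surfaces and 3-dimensional cobordisms to the category
$\Vect$ of vector spaces. The classical examples, those of Reshetikhin--Turaev \cite{RT}
and of Turaev--Viro \cite{TV,BW}, start from a semisimple category. Costantino, Geer,
Patureau-Mirand, and Virelizier \cite{CGPV1} freed the second family from
semisimplicity, at the price of keeping only the subcategory $\cob^\nc$ of cobordisms
with incoming boundary in every component. Their state spaces are skein modules of graphs
carrying a projective color, and their theory extends the 3-manifold invariant of
\cite{CGPT}.

Their result has a topological half and an algebraic half. The former says that a
\emph{chromatic category} defines a finite dimensional TQFT on $\cob^\nc$, which extends
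to $\cob$ exactly when the category is semisimple of nonzero dimension
\cite[Theorem 3.3]{CGPV1}. The latter says that spherical tensor categories are chromatic
\cite[Theorem 1.6]{CGPV1}. In this paper we prove both halves again
(Theorems~\ref{T:main} and~\ref{T:spherical}), using no result of \cite{CGPV1}. Each
proof rests on one observation.

We begin with the topological half. The delicate map is that of a 1-handle, which ties a
circle around the new tube to a projective strand by means of a chromatic map. It must be
shown to depend neither on the chromatic map, nor on the strand, nor on the side from
which the strand arrives, and to be unchanged when the graph is dragged over a foot of
the handle. In \cite[Lemmas 2.6 and 2.8]{CGPV1} this takes three diagrammatic
computations, and a fourth one gives the cancellation of a 1-handle by a 2-handle. We
observe that the fourth implies the others. Given two ways of attaching the handle, carry
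out both, side by side, and cut along a curve running through the two tubes. The cut
cancels either handle and leaves the other, so the two ways agree (Lemma~\ref{L:one}).
Besides this, we treat 2-handles and 3-handles in a single lemma, and reach $\cob^\nc$ by
removing balls. Thus we need neither the description of the skein modules of the disk and
the sphere \cite[Theorem 2.4]{CGPV1} nor a presentation of $\cob^\nc$.

We turn to the algebraic half. The proofs that we know of \cite{CGPV1,CGPV2,RW} go
through the central Hopf monad \cite{BV} and Shimizu's theorem on its integrals and
cointegrals \cite{Sh}. Our observation is that the chromatic identity asks for a certain
natural endomorphism of an exact functor to be the identity, and that it is enough for
this endomorphism to be invertible. Invertibility can be tested on simple objects, and
there it is achieved by splitting one epimorphism and one monomorphism
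(Lemma~\ref{L:average}). The same lemma yields the left and right chromatic maps of an
arbitrary finite tensor category (Remark~\ref{R:sided}).

Much is taken from earlier work. The definitions, the formulas for the handle maps, the
cancellation identities, the finiteness argument, and the use of the 3-dimensional pair
of pants as an obstruction all come from \cite{CGPV1}. Like that paper, and like Bartlett
\cite{Ba} in the semisimple case, we rely on Juh\'asz's presentation of cobordism
categories \cite{J}; it is the only substantial theorem that we quote. The argument with
two handles is a geometric form of the uniqueness of duals. That each handle map
determines the next by such a duality is a principle of Lurie \cite{Lu} and of Reutter
and Walker \cite{W}, and Ha\"ioun \cite{Ha} proves a uniqueness theorem of this kind for
once-extended TQFTs. Here the principle is applied to individual graphs, before any map
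is known to exist. On the algebraic side, the chromatic identity has the shape of
Higman's projectivity criterion \cite{Hi}, and Lemma~\ref{L:average} is akin to the
result of Auslander and Reiten \cite{AR} detecting projective bimodules on simple
modules. Natural endomorphisms are also tested on simple objects in \cite[Section 3]{GR}.

\medskip
In all that follows, $\kk$ is a field, categories are essentially small, manifolds are
smooth and oriented, and diffeomorphisms preserve orientations.

\section{Chromatic categories}\label{S:alg}

This section fixes the algebraic setting, which is that of \cite{CGPV1}.

\subsection{Pivotal categories and projective objects}
A \emph{pivotal $\kk$-category} is a $\kk$-linear pivotal category $\cc$ with finite
dimensional hom-spaces and with $\End(\un)=\kk$. Its duality morphisms are written
$$
\lev_X\co X^*\otimes X\to\un,\quad \lcoev_X\co\un\to X\otimes X^*,\quad
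\rev_X\co X\otimes X^*\to\un,\quad \rcoev_X\co\un\to X^*\otimes X.
$$
A planar diagram $T$ of oriented strands and coupons, colored by objects and morphisms of
$\cc$ and read upwards, has a value $F(T)$ which is invariant under isotopy, see
\cite{TVi}. Closing the leftmost or rightmost strand gives the partial traces $\ptr_l$
and $\ptr_r$, and closing all strands gives the traces $\tr_l$ and $\tr_r$.

Tensoring with an object has adjoints on both sides, which are again of this form. So it
preserves epimorphisms and projective objects. The dual of a projective object $P$ is
projective, being a retract of $P^*\otimes P\otimes P^*$. A \emph{projective generator}
is a projective object $G$ such that the identity of each projective object is a finite
sum of morphisms factoring through $G$. We call $\cc$ \emph{semisimple} if all its
objects are projective, which amounts to $\un$ being projective.

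\subsection{Modified traces}
An \emph{m-trace} \cite{GPV} is a family of linear forms $\mt_P\co\End(P)\to\kk$, indexed
by the projective objects, such that
$$
\mt_P(gf)=\mt_Q(fg),\qquad \mt_{P\otimes X}=\mt_P\circ\ptr_r,\qquad
\mt_{X\otimes P}=\mt_P\circ\ptr_l
$$
for all $f\co P\to Q$, $g\co Q\to P$, and $X\in\cc$. For $X$ projective, $v\co X\to\un$,
and $u\co\un\to X$, set $\langle v,u\rangle=\mt_X(uv)$.

\begin{lemma}\label{L:pairing}
These pairings have the following symmetries.
\begin{enumerate}
\item[(a)] $\langle vf,u\rangle=\langle v,fu\rangle$ for any morphism $f$ between
projective objects.
\item[(b)] If $X$ or $Y$ is projective, rotating coupons carries the pairing of
$X\otimes Y$ to that of $Y\otimes X$.
\item[(c)] $\langle u^*,v^*\rangle=\langle v,u\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is cyclicity. In (b) we may assume by symmetry that $X$ is projective. If
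$\tilde u,\tilde v$ are the rotated coupons, the endomorphisms $\ptr_r(uv)$ and
$\ptr_l(\tilde u\tilde v)$ of $X$ have isotopic diagrams; apply $\mt_X$. For (c), let
$f\in\End(X)$. The right and left partial traces of
$\lcoev_X\,\rev_X(f\otimes\id_{X^*})$ are $f$ and $f^*$, so
\begin{equation}\label{E:dual}
\mt_X(f)=\bigl\langle\rev_X(f\otimes\id_{X^*}),\lcoev_X\bigr\rangle=\mt_{X^*}(f^*).
\end{equation}
Take $f=uv$.
\end{proof}

The m-trace is \emph{non-degenerate} if all these pairings are. In that case each
projective $X$ has a copairing
$\Omega_X=\sum_i x^i\otimes x_i\in\Hom(X,\un)\otimes_\kk\Hom(\un,X)$, given by dual
bases, and the copairings inherit the three symmetries. The first one reads
\begin{equation}\label{E:nat}
\sum_i x^i\otimes fx_i=\sum_j y^jf\otimes y_j
\qquad\text{for } f\co X\to Y,\text{ where }\Omega_Y=\sum_j y^j\otimes y_j.
\end{equation}

\subsection{Chromatic maps and chromatic categories}
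Let $\mt$ be a non-degenerate m-trace, $G$ a projective generator, and $P$ a projective
object. For any $X\in\cc$, bending the $G$-legs of
$\Omega_{X\otimes G^*}=\sum_ix^i\otimes x_i$ gives morphisms
$$
a^i=(x^i\otimes\id_G)(\id_X\otimes\rcoev_G)\co X\to G,\qquad
b_i=(\id_X\otimes\lev_G)(x_i\otimes\id_G)\co G\to X.
$$
For $\chr\in\End(G\otimes P)$, set
\begin{equation}\label{E:N}
N_X(\chr)=\sum_i(b_i\otimes\id_P)\,\chr\,(a^i\otimes\id_P)\in\End(X\otimes P).
\end{equation}
By \eqref{E:nat}, this is natural in $X$. We call $\chr$ a \emph{chromatic map based on
$P$} if $N_X(\chr)=\id$ for all $X\in\cc$.

A \emph{chromatic category} is a pivotal $\kk$-category with a non-degenerate m-trace in
which
\begin{itemize}
\item every nonzero morphism with target $\un$ is an epimorphism, and
\item $N_G(\chr)=\id$ for some nonzero projective generator $G$ and some
$\chr\in\End(G\otimes G)$.
\end{itemize}
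It need not be abelian. Its m-trace is nonzero, since $\lev_G\neq0$ pairs nontrivially
with some morphism.

\begin{lemma}\label{L:based}
A chromatic category has a chromatic map $\chr_P$ based on each projective object $P$.
\end{lemma}
\begin{proof}
The natural transformation $N(\chr)-\id$ vanishes at $G$, hence at all projective
objects. It then vanishes at every $X$, because
$\id_X\otimes\lev_G\co X\otimes G^*\otimes G\to X$ is an epimorphism with projective
source. Now write $\id_P=\sum_jg_jf_j$ with $f_j\co P\to G$, and take
$\chr_P=\sum_j(\id_G\otimes g_j)\,\chr\,(\id_G\otimes f_j)$.
\end{proof}

In a semisimple chromatic category,
$\mt=\mt_\un(\id_\un)\tr_l=\mt_\un(\id_\un)\tr_r$, so the two traces agree. Its
\emph{dimension} is $\dim(\cc)=\tr_l(\chr_\un)$. Formula \eqref{E:01} below shows that
the choice of $\chr_\un$ is irrelevant.

\subsection{Spherical tensor categories}
Let $\kk$ be algebraically closed. A \emph{spherical tensor category} is a pivotal
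unimodular finite tensor category, in the sense of \cite{EGNO}, whose right modified
trace on projective objects (nonzero and unique up to a scalar, see \cite{GKP}) is
two-sided. We will only use that it is a pivotal finite tensor category with a nonzero
m-trace.

\begin{theorem}\label{T:spherical}
Spherical tensor categories are chromatic.
\end{theorem}

The proof is given in Section~\ref{S:exist}.

\section{Admissible skein modules}\label{S:skein}

In this section $\cc$ is a pivotal $\kk$-category and $\Sigma$ is a closed surface.

\subsection{Admissible graphs and skein relations}
A \emph{graph} in $\Sigma$ is an embedded finite diagram of $\cc$-colored strands and
coupons. A strand is \emph{projective} if its color is. A graph is \emph{admissible} if
it has a projective strand in each component of $\Sigma$. Let $Q\subset\Sigma$ be an
embedded rectangle, called a \emph{box}. Let $\Gamma_1,\dots,\Gamma_n$ be graphs which
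agree outside $Q$, cross $\partial Q$ transversely and only in its bases, and have a
projective strand meeting each component of $\Sigma\setminus Q$. Then
$\sum_i\lambda_i\Gamma_i$ is a \emph{skein relation} if
$\sum_i\lambda_iF(\Gamma_i\cap Q)=0$.

The \emph{admissible skein module} $\Sk(\Sigma)$ is the vector space spanned by the
isotopy classes of admissible graphs, modulo skein relations. The class of a graph is
linear in the color of each coupon. Diffeomorphisms transport graphs, and disjoint unions
go to tensor products. So we have a symmetric monoidal functor $\Sk\co\man\to\Vect$ on
the category of closed surfaces and diffeomorphisms.

\begin{lemma}\label{L:finite}
The space $\Sk(\Sigma)$ is finite dimensional.
\end{lemma}
\begin{proof}
We may assume $\Sigma$ connected. Give it a cell structure with one face and $n\geq1$
edges. Isotope an admissible graph so that it is transverse to the edges and crosses each
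of them with a projective strand. The strands through an edge then have a projective
tensor product, whose identity is a sum of morphisms factoring through a projective
generator $G$. Hence $\Sk(\Sigma)$ is spanned by graphs crossing each edge once, with
color $G$ and in a prescribed direction. Evaluating inside the face shows that
$\Sk(\Sigma)$ is a quotient of $\Hom(\un,Y)$, for a fixed product $Y$ of $n$ copies of
$G$ and $n$ copies of $G^*$.
\end{proof}

Here, and only here in this section, $\cc$ is assumed to have a projective generator, as
chromatic categories do.

\subsection{Splitting an isotopy}
The next lemma lets us hold a projective strand still while a graph moves.

\begin{lemma}\label{L:pin}
Let $\Gamma_0,\Gamma_1$ be isotopic graphs in $\Sigma$, and let $p_0,p_1\subset\Sigma$ be
disjoint finite sets, with $p_1$ missing the coupons of $\Gamma_1$. There is a graph
$\Gamma$ which, for both $j=0$ and $j=1$, is obtained from $\Gamma_j$ by an ambient
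isotopy fixing a neighborhood of $p_j$ pointwise.
\end{lemma}
\begin{proof}
Let $f_t$ be an ambient isotopy with $f_0=\id$ and $f_1(\Gamma_0)=\Gamma_1$. Following it
by a small isotopy which preserves $\Gamma_1$, we may assume that $f_1(p_0)$ misses
$p_1$. Points have codimension two, so after a perturbation for $0<t<1$ the paths
$f_t(p_0)$ miss $p_1$. Multiply the vector field generating $f_t$ by a function equal to
$1$ near these paths and to $0$ near $p_1$. The new flow $g_t$ equals $f_t$ near $p_0$
and the identity near $p_1$. Take $\Gamma=g_1^{-1}(\Gamma_1)$, with the isotopies
$g_t^{-1}f_t$ and $g_t^{-1}$.
\end{proof}

\section{Non-compact TQFTs from chromatic categories}\label{S:tqft}

In this section $\cc$ is a chromatic category. We use freely that, up to isotopy relative
to the boundary, a diffeomorphism of a disk fixing the boundary is trivial, and one of an
annulus is a power of the Dehn twist \cite[Chapter 2]{FM}.

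\subsection{Cobordisms and surgery}
Let $\cob^\nc\subset\cob$ consist of the cobordisms all of whose components meet the
source, and let $\cob'\subset\cob^\nc$ consist of those all of whose components also meet
the target. A \emph{non-compact (2+1)-TQFT} is a symmetric monoidal functor from
$\cob^\nc$ to $\Vect$.

A \emph{framed $k$-sphere} $\Sp$ in a closed surface $\Sigma$ is an orientation reversing
embedding of $S^k\times D^{2-k}$. Surgery along it gives a surface $\Sigma(\Sp)$, and
attaching a $(k+1)$-handle gives a cobordism $W(\Sp)\co\Sigma\to\Sigma(\Sp)$. For $k=0$,
two disks are replaced by an annulus, which we call the \emph{tube}. For $k=1$, we shrink
$\Sp$ to its core curve $\delta$; the surface $\Sigma(\delta)$ is obtained by cutting
along $\delta$ and capping with two disks. For $k=2$, a spherical component is deleted.

\subsection{Construction of the handle maps}
An admissible graph is \emph{adapted} to a simple closed curve $\delta$ if it meets
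$\delta$ transversely, away from coupons, and with at least one projective strand. It is
\emph{adapted} to a framed 0-sphere if it misses one of the two disks and crosses the
other in a single arc of a projective strand.

Disjoint disks can be isotoped onto any other disjoint disks lying in the same components
of $\Sigma$. Apply this to small disks centered on projective strands, to small empty
disks, and to a box. For any finite family of disjoint framed 0- and 1-spheres, we obtain:
\begin{itemize}
\item[($*$)] every admissible graph is isotopic to one adapted to all these spheres, and
the terms of a skein relation can be made adapted by a common isotopy which moves the box
off the spheres.
\end{itemize}

\medskip\noindent
$\bullet$ \textbf{Framed 1-spheres and 2-spheres.}
Let $\Gamma$ be adapted to $\delta$. Choose a coorientation and a base point of $\delta$,
and let $X$ be the projective object read along $\delta$. Cut $\Gamma$ along $\delta$,
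and end the strands on coupons $x^i$ and $x_i$ placed in the two caps, where
$\Omega_X=\sum_ix^i\otimes x_i$. Summing over $i$ gives
$$
\kappa_\delta(\Gamma)\in\Sk(\Sigma(\delta)).
$$
If $\Sigma$ is a sphere, the two sides of $\delta$ evaluate to morphisms $u\co\un\to X$
and $v\co X\to\un$, and we also set
$$
\tau(\Gamma)=\langle v,u\rangle\in\kk.
$$

\begin{lemma}\label{L:cut}
These formulas define linear maps $\kappa_\delta\co\Sk(\Sigma)\to\Sk(\Sigma(\delta))$ and
$\tau\co\Sk(S^2)\to\kk$. The form $\tau$ is nonzero and independent of $\delta$. If
$\delta$ bounds a disk, so that $\Sigma(\delta)\cong\Sigma\sqcup S^2$, then
\begin{equation}\label{E:23}
(\id\otimes\tau)\,\kappa_\delta=\id.
\end{equation}
\end{lemma}
\begin{proof}
The base point and the coorientation do not matter, by Lemma~\ref{L:pairing}(b,c).
Consider a generic isotopy during which some projective strand keeps crossing $\delta$ at
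a fixed point, so that the object read along $\delta$ stays projective. The two sides of
$\delta$ change by isotopy, except when a strand passes the base point, which is
harmless, or when a coupon, a cup, or a cap crosses $\delta$. In the latter case a
morphism between projective objects passes from one side to the other. This preserves
$\kappa_\delta$ by \eqref{E:nat} and $\tau$ by Lemma~\ref{L:pairing}(a).

Now let $\Gamma_0,\Gamma_1$ be any isotopic adapted graphs, and let $p_j$ be a point
where a projective strand of $\Gamma_j$ crosses $\delta$. Turning $\Gamma_1$ slightly
along $\delta$, we may assume $p_0\neq p_1$. By Lemma~\ref{L:pin} and general position,
the two graphs are joined by two isotopies of the kind just considered. Skein relations
are respected by ($*$).

All simple closed curves in $S^2$ are isotopic, so $\tau$ does not depend on $\delta$. It
is nonzero because the pairings are not all zero. Finally, the left side of \eqref{E:23}
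replaces the value $u$ of the disk by $\sum_i\langle x^i,u\rangle x_i=u$.
\end{proof}

\medskip\noindent
$\bullet$ \textbf{Framed 0-spheres.}
Let $\Gamma$ be adapted to a framed 0-sphere $\Sp$, let $P$ be the color of the arc
$\Gamma\cap\Sp$, and choose a chromatic map $\chr_P$ for some projective generator $G$
(Lemma~\ref{L:based}). Let $\Gamma^\Sp$ be the graph in $\Sigma(\Sp)$ which equals
$\Gamma$ outside the tube and, inside the tube, is the following \emph{standard picture}:
$$
\begin{tikzpicture}[scale=.95]
\draw[gray] (0,0) circle (1.5);
\filldraw[draw=gray,fill=gray!25] (0,0) circle (.25);
\draw[thick] (0,0) circle (.7);
\draw[thick,->] (-.7,.02)--(-.7,-.02);
\draw[thick] (1.05,-1.07)--(1.05,1.07);
\draw[thick,->] (1.05,.5)--(1.05,.65);
\filldraw[fill=white] (.5,-.2) rectangle (1.25,.2);
\node at (.88,0) {$\scriptstyle\chr_P$};
\node at (-.98,0) {$\scriptstyle G$};
\node at (.85,-.85) {$\scriptstyle P$};
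\end{tikzpicture}
$$
The outer circle is the boundary of the disk crossed by $\Gamma$. Thus the two loose ends
are rejoined by an arc having the core of the tube on its left, and the core is colored
by $G$ and tied to the arc by $\chr_P$. A Dehn twist can be supported near the inner
circle, where there is no graph. Hence \emph{the standard picture is determined, up to
isotopy relative to the boundary, by its endpoints and colors}; no parametrization of the
tube is involved.

Suppose that a simple closed curve $\delta\subset\Sigma(\Sp)$ meets the tube in one arc
joining its two ends. The rest of $\delta$ is an arc $\beta\subset\Sigma$ joining the two
disks. A thin neighborhood $B$ of $\Sp\cup\beta$ is a disk, and the two surgeries turn it
into another disk $B'$. So there is a diffeomorphism
$$
\varphi\co\Sigma\to\Sigma(\Sp)(\delta),
$$
unique up to isotopy, which is the identity outside $B$.

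\begin{lemma}\label{L:cancel}
For any $\Gamma$ adapted to $\Sp$ and any choice of $\chr_P$, we have
$\kappa_\delta(\Gamma^\Sp)=\varphi(\Gamma)$.
\end{lemma}
\begin{proof}
Neither side changes when $\Gamma$ moves through graphs adapted to $\Sp$. So we may
assume that $\Gamma$ is transverse to $\beta$ and, after rotating a disk of $\Sp$, that
$\delta$ meets the standard picture only once, on the $G$-strand. Then $\Gamma\cap B$ is
a system of disjoint arcs: the $P$-arc and the arcs crossing $\beta$. For a suitable base
point and coorientation, the object read along $\delta$ is $X\otimes G^*$, where $X$ is
read along $\beta$.

Cutting opens the core of the tube into a path which runs from the coupon $x^i$, through
$\chr_P$, to the coupon $x_i$. A neighborhood of this path and its three coupons is a
box, which the $P$-strand leaves. Summed over $i$, the content of this box is the diagram
defining $N_X(\chr_P)=\id_{X\otimes P}$. Replacing it by the identity rejoins the two
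halves of every arc. We are left with disjoint arcs in the disk $B'$ which have the same
colors as those of $\Gamma\cap B$ and join the same endpoints. They are therefore
isotopic to $\varphi(\Gamma\cap B)$ relative to $\partial B'$.
\end{proof}

We come to the key step.

\begin{lemma}\label{L:one}
The class of $\Gamma^\Sp$ depends only on $\Sp$ and on the class of $\Gamma$ in
$\Sk(\Sigma)$. Hence $\Gamma\mapsto\Gamma^\Sp$ defines a linear map
$\rho_\Sp\co\Sk(\Sigma)\to\Sk(\Sigma(\Sp))$.
\end{lemma}
\begin{proof}
Let $\Gamma_0,\Gamma_1$ be isotopic graphs adapted to $\Sp$, each with its own choice of
generator and chromatic map. Choose disjoint pairs of points $p_0,p_1$ such that $p_j$
has a point in the interior of each disk of $\Sp$, one of them on the arc of $\Gamma_j$.
Let $\Gamma$ be given by Lemma~\ref{L:pin}. Around $p_0$ and $p_1$, take disjoint framed
0-spheres $\Sp_0$ and $\Sp_1$ inside $\Sp$, so small that $\Gamma_j$ is adapted to
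$\Sp_j$ and that the isotopy from $\Gamma_j$ to $\Gamma$ fixes $\Sp_j$. Then $\Gamma$ is
adapted to both. Using at $\Sp_j$ the chromatic map chosen for $\Gamma_j$, the graph
$\Gamma^{\Sp_j}$ is isotopic to $\Gamma_j^{\Sp_j}$.

Attach both handles, obtaining the graph
$$
\Delta=(\Gamma^{\Sp_0})^{\Sp_1}=(\Gamma^{\Sp_1})^{\Sp_0}
\quad\text{in}\quad\Sigma(\Sp_0)(\Sp_1).
$$
Inside each disk of $\Sp$, join the two small disks by an arc. Close up these two arcs
through the two tubes to get a simple closed curve $\delta$. It crosses each tube once,
so Lemma~\ref{L:cancel} applies to either handle:
$$
\varphi_0(\Gamma_0^{\Sp_0})=\kappa_\delta(\Delta)=\varphi_1(\Gamma_1^{\Sp_1}).
$$
Here $\varphi_j\co\Sigma(\Sp_j)\to\Sigma(\Sp_0)(\Sp_1)(\delta)$ is the identity on
$\Sigma\setminus\Sp$. The common target is thus $\Sigma\setminus\Sp$ with an annulus
glued in, and we identify it with $\Sigma(\Sp)$. The graph $\varphi_j(\Gamma_j^{\Sp_j})$
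equals $\Gamma_j$ outside this annulus and is a standard picture inside, so it is
isotopic to $\Gamma_j^\Sp$. Therefore $\Gamma_0^\Sp=\Gamma_1^\Sp$ in $\Sk(\Sigma(\Sp))$.
Skein relations are respected by ($*$).
\end{proof}

The maps $\rho_\Sp$, $\kappa_\delta$, and $\tau$ are the handle maps of
\cite[Section 3.3]{CGPV1}; in the language used there, the standard picture is a red core
made blue. So the following theorem concerns the same TQFT.

\begin{theorem}\label{T:main}
For any chromatic category $\cc$, the skein module functor extends to a finite
dimensional non-compact (2+1)-TQFT
$$
\Sk\co\cob^\nc\to\Vect
$$
which assigns $\rho_\Sp$, $\kappa_\delta$, and $\id\otimes\tau$ to the handles of index
1, 2, and 3. It extends further to a (2+1)-TQFT on $\cob$ if and only if $\cc$ is
semisimple and $\dim(\cc)\neq0$, and this extension is then unique.
\end{theorem}

The proof occupies Section~\ref{SS:proof}. Together with Theorem~\ref{T:spherical}, it
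gives:

\begin{corollary}
The admissible skein modules of a spherical tensor category over an algebraically closed
field are the state spaces of a finite dimensional non-compact (2+1)-TQFT.
\end{corollary}

\subsection{Juh\'asz's theorem}
We need the case of \cite[Theorem 1.8]{J} which concerns $\cob'$.

\begin{theorem}[Juh\'asz]\label{T:J}
Let $V\co\man\to\Vect$ be a symmetric monoidal functor. Suppose given linear maps
$V_\Sp\co V(\Sigma)\to V(\Sigma(\Sp))$ for all framed 0- and 1-spheres, which become
$V_\Sp\otimes\id$ when components are added to $\Sigma$, and assume that:
\begin{enumerate}
\item[(R1)] diffeomorphisms isotopic to the identity act trivially;
\item[(R2)] the maps $V_\Sp$ are natural for diffeomorphisms of pairs $(\Sigma,\Sp)$;
\item[(R3)] the maps of disjoint framed spheres commute;
\item[(R4)] $V_\delta V_\Sp=V(\varphi)$ whenever $\delta$ crosses the tube of the framed
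0-sphere $\Sp$ once;
\item[(R5)] $V_\Sp$ is unchanged when $\Sp$ is reparametrized by reflecting the first
coordinate in both factors of $S^k\times D^{2-k}$.
\end{enumerate}
Then $V$ extends to a symmetric monoidal functor on $\cob'$ with $V(W(\Sp))=V_\Sp$.
\end{theorem}

In \cite{J}, the curve in (R4) is only required to meet the core of the tube transversely
in one point. An isotopy brings such a curve to the position preceding
Lemma~\ref{L:cancel}, and by (R1) and (R2) it is enough to treat that position.

\subsection{Proof of Theorem~\ref*{T:main}}\label{SS:proof}
We apply Theorem~\ref{T:J} to $\Sk$ with the maps $\rho_\Sp$ and $\kappa_\delta$. Graphs
are taken up to isotopy, which gives (R1). The maps are defined by local modifications
which do not use the parametrization of the sphere. This gives (R2), (R5), and the
compatibility with added components. For (R3), choose by ($*$) a graph adapted to both
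spheres; the two orders then give the same result. Relation (R4) is
Lemma~\ref{L:cancel}. Thus $\Sk$ is defined on $\cob'$.

Let $M\co\Sigma\to\Sigma'$ belong to $\cob^\nc$. Remove $n$ disjoint balls, including one
from each component missing $\Sigma'$. This gives
$M^\circ\co\Sigma\to\Sigma'\sqcup(S^2)^{\sqcup n}$ in $\cob'$, and we set
\begin{equation}\label{E:puncture}
\Sk(M)=(\id\otimes\tau^{\otimes n})\,\Sk(M^\circ).
\end{equation}
Balls can be moved by isotopy, so this depends at most on their number in each component.
Removing one more ball from a component composes $M^\circ$ with $W(\delta)$, where
$\delta$ bounds a disk in the outgoing boundary of that component. By \eqref{E:23}, the
value \eqref{E:puncture} does not change. So $\Sk(M)$ is well defined. Gluing or
juxtaposing punctured cobordisms gives a puncturing of their composite or disjoint union.
Hence $\Sk$ is a symmetric monoidal functor on $\cob^\nc$. It has the stated values on
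handles, and it is finite dimensional by Lemma~\ref{L:finite}.

It remains to study extensions to $\cob$. Let
$\mu\co\Sk(\Sigma)\otimes\Sk(S^2)\to\Sk(\Sigma)$ be the map of a 1-handle joining $S^2$
to a component of $\Sigma$. Its cobordism is $\Sigma\times[0,1]$ minus a ball. So in any
extension, the vector $\eta\in\Sk(S^2)$ assigned to the ball $\emptyset\to S^2$ satisfies
\begin{equation}\label{E:unit}
\mu(x\otimes\eta)=x\qquad\text{for all }x\in\Sk(\Sigma).
\end{equation}
For $\Sigma=S^2$ the product $\mu$ is commutative, so there is at most one such $\eta$.
Every cobordism is obtained from one in $\cob^\nc$ by filling incoming spheres with
balls, so there is at most one extension. Conversely, suppose that some $\eta$ satisfies
\eqref{E:unit} for all $\Sigma$ and all components. Remove balls from a cobordism until
it lies in $\cob^\nc$, the new spheres being incoming, and insert $\eta$ at each of them.
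The argument of the previous paragraph, with \eqref{E:unit} in place of \eqref{E:23},
shows that this defines an extension.

We compute $\mu(\Gamma\otimes\Delta)$, taking the $P$-arc in $\Gamma$. The graph $\Delta$
then lies in a box encircled by the $G$-strand, and may be replaced by its value
$F(\Delta)\in\End(\un)=\kk$. This value factors through a projective object, because
$\Delta$ has a projective strand. If $\cc$ is not semisimple, then $\un$ is not a retract
of a projective object, so $F(\Delta)=0$ and $\mu=0$. If $\cc$ is semisimple, we may use
$\chr_P=\chr_\un\otimes\id_P$. The $G$-circle then detaches from $\Gamma$, and
\begin{equation}\label{E:01}
\mu(\Gamma\otimes\Delta)=\dim(\cc)\,F(\Delta)\,\Gamma.
\end{equation}
When $\dim(\cc)\neq0$, a circle colored by $\un$ and divided by $\dim(\cc)$ satisfies
\eqref{E:unit}. In all other cases $\mu=0$, and \eqref{E:unit} fails for $\Sigma=S^2$,
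since $\tau\neq0$ implies $\Sk(S^2)\neq0$. \qed

\section{Existence of chromatic maps}\label{S:exist}

In this section $\kk$ is algebraically closed and $\cc$ is a finite tensor category. We
use the following basic facts \cite[Sections 4.2, 4.3, and 6.1]{EGNO}: the tensor product
is exact, $\un$ is simple, there is a projective generator, the product of any object
with a projective object is projective, and projective objects are injective.

\subsection{Reduction to simple objects}
Fix objects $U,V$ and a projective object $P$. Suppose given, for each $X\in\cc$, a tensor
$$
\omega_X=\sum_ia^i\otimes b_i\in\Hom(X,U)\otimes_\kk\Hom(V,X).
$$
For $\chr\co U\otimes P\to V\otimes P$, define $N_X(\chr)$ by formula \eqref{E:N}.

\begin{lemma}\label{L:average}
Assume that $N_X(\chr)$ is natural in $X$ for every $\chr$, and that $\omega_S\neq0$ for
every simple object $S$. Then some $\chr$ satisfies $N_X(\chr)=\id$ for all $X$.
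\end{lemma}
\begin{proof}
Let $S$ run over representatives of the simple objects. Write
$\omega_S=\sum_{i=1}^{n_S}a_S^i\otimes b_{S,i}$ with $n_S\geq1$ and with both families
linearly independent. These morphisms assemble into
$$
a\co T\to U\quad\text{and}\quad b\co V\to T,\qquad\text{where }
T=\bigoplus_SS^{\oplus n_S}.
$$
Since $\End(S)=\kk$, a simple subobject of $\ker a$ would give a linear relation among
the $a_S^i$. So $a$ is a monomorphism, and dually $b$ is an epimorphism. The object
$T\otimes P$ is injective and projective. Hence $a\otimes\id_P$ has a retraction $r$, and
$b\otimes\id_P$ has a section $s$. Let $e\in\End(T)$ project onto the first copy of each
$S$, and set
$$
\chr_0=s\,(e\otimes\id_P)\,r.
$$
Then $(b\otimes\id_P)\,\chr_0\,(a\otimes\id_P)=e\otimes\id_P$. Adding the diagonal
entries indexed by the copies of $S$ gives $N_S(\chr_0)=\id$.

Thus $\theta=N(\chr_0)$ is a natural endomorphism of the exact functor $-\otimes P$ which
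is invertible on simple objects. By the five lemma and induction on length, every
$\theta_X$ is invertible. Set $\chr=\theta_V^{-1}\chr_0$. Naturality gives
$(b_i\otimes\id_P)\theta_V^{-1}=\theta_X^{-1}(b_i\otimes\id_P)$, whence
$N_X(\chr)=\theta_X^{-1}N_X(\chr_0)=\id$.
\end{proof}

\subsection{Proof of Theorem~\ref*{T:spherical}}
Let $\cc$ be spherical, with nonzero m-trace $\mt$. Since $\un$ is simple, nonzero
morphisms to $\un$ are epimorphisms. It is known that $\mt$ is non-degenerate \cite{GKP},
and the argument is short. By \eqref{E:dual}, there are a projective object $X$ and
morphisms $v_0\co X\to\un$ and $u_0\co\un\to X$ with $\langle v_0,u_0\rangle\neq0$. Let
$Y$ be projective and $v\co Y\to\un$ be nonzero. Then $v_0=vf$ for some $f\co X\to Y$,
and $\langle v,fu_0\rangle=\langle v_0,u_0\rangle\neq0$. The other variable is handled by
Lemma~\ref{L:pairing}(c).

Let $G$ be a projective generator. Take $U=V=P=G$, and let $\omega_X$ be obtained by
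bending the legs of $\Omega_{X\otimes G^*}$, as in \eqref{E:N}. For $S$ simple,
$\Hom(\un,S\otimes G^*)\cong\Hom(G,S)\neq0$, so $\omega_S\neq0$. Lemma~\ref{L:average}
provides a chromatic map. \qed

\begin{remark}\label{R:sided}
Lemma~\ref{L:average} also gives \cite[Theorem 4.2]{CGPV1}, where $\cc$ is any finite
tensor category. Let $\varepsilon\co P_0\to\un$ be a projective cover and
$\iota\co\alpha\to P_0$ its socle. Left chromatic maps are defined there from the natural
transformation $\Lambda_Y\co Y\otimes\alpha\to Y$ which is $\varepsilon\otimes\iota$ on
$P_0$ and zero on the other indecomposable projective objects. Decomposing
$Y=X\otimes{}^\vee G$ into indecomposables gives $\Lambda_Y=\sum_ix^i\otimes x_i$, where
the $x^i$ form a basis of $\Hom(Y,\un)$ and the $x_i\co\alpha\to Y$ are linearly
independent. Bending legs yields a tensor $\omega_X$ with $U={}^{\vee\vee}G$ and
$V=\alpha\otimes G$. The left side of the identity defining a left chromatic map is then
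$N_X(\chr)$, and it is natural because $\Lambda$ is. Every simple object embeds in the
projective generator ${}^{\vee\vee}G$, so $\omega_S\neq0$ and the lemma applies. For
right chromatic maps, reverse the tensor product.
\end{remark}

\end{document}
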